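\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Wasserstein convergence rates for increasingly concentrating probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_n$ be the probability measure on $\R^d$ with density proportional to $\exp(-n\ell)\pi_0$, where $\ell\geq0$ vanishes on a finite union of compact manifolds and is non-degenerate in the normal directions. Hasenpflug, Rudolf and Sprungk proved that $\mu_n$ approaches its limit at speed $n^{-1/(2p)}$ in the $p$-Wasserstein distance, and at speed $n^{-1/2}$ under a domination condition. We derive both results from one pointwise comparison with a Gaussian and one transport inequality. The proof uses three derivatives of $\ell$ in place of $2p+2$ and is the same for all real $p\geq1$. It also shows that the exponent $1/(2p)$ cannot be improved.
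\end{abstract}

\section{Introduction}

Given a function $\ell\colon\R^d\to[0,\infty)$ and a reference measure $\mu_0$ on $\R^d$, we study the probability measures
\begin{equation}\label{eq:mun}
\mu_n(\dd x)=\frac{1}{Z_n}e^{-n\ell(x)}\mu_0(\dd x),\qquad Z_n:=\int_{\R^d}e^{-n\ell(x)}\mu_0(\dd x),\qquad n\in\N.
\end{equation}
Hwang \cite{Hwang} identified their weak limit $\mu$ when the zeros of $\ell$ form finitely many compact manifolds. Hasenpflug, Rudolf and Sprungk \cite{HRS} quantified this convergence in the $p$-Wasserstein distance $W^p$. The purpose of this note is to give a short and elementary proof of their two main theorems.

There are two reasons to look for such a proof.
\begin{itemize}
\item Rates of this kind enter the analysis of simulated annealing \cite{BP}, of stochastic gradient Langevin dynamics \cite{DBD} and of bilevel optimization \cite{MSKH}. An argument that can be checked directly is easier to adapt to such settings.
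\item The proof in \cite{HRS} calls on a parametrized Laplace expansion whose order grows with $p$, and its smoothness hypothesis grows accordingly. Neither turns out to be necessary.
\end{itemize}

We work under the manifold, integrability, tail, smoothness and positive definiteness conditions of \cite{HRS}, in the slightly weaker form of Assumption~\ref{ass:main}. Theorem~\ref{thm:general} states that, for some finite $K$,
\begin{equation}\label{eq:rate1}
W^p(\mu_n,\mu)\leq Kn^{-1/(2p)},\qquad\forall n\in\N.
\end{equation}
Theorem~\ref{thm:CB} states that under the `convergence from below' condition of \cite{HRS} this improves to
\begin{equation}\label{eq:rate2}
W^p(\mu_n,\mu)\leq Kn^{-1/2},\qquad\forall n\in\N.
\end{equation}

The argument is as follows. Project the points near the manifolds orthogonally onto them, and send all other points to one fixed zero of $\ell$. On each normal space the density of $\mu_n$ is dominated by a Gaussian of width $n^{-1/2}$, so this map has transport cost $O(n^{-1/2})$ for every $p$. The image measure falls short of $\mu$ by a certain mass $\Delta_n$, and supplying that mass costs $O(\Delta_n^{1/p})$. Taylor's formula gives $\Delta_n=O(n^{-1/2})$, which is \eqref{eq:rate1}. Under convergence from below, $\Delta_n$ is just the mass of $\mu_n$ away from the manifolds, and \eqref{eq:rate2} follows.

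Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:estimates} contains the statements, an example on sharpness, a comparison with the literature and the proofs of the theorems. The only auxiliary lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $\lambda_d$ for the Lebesgue measure and $\N=\{1,2,\dots\}$. Throughout, $p\in[1,\infty)$ is fixed, $\ell$ is measurable, and $\mu_0=\pi_0\lambda_d$ with a continuously differentiable density $\pi_0\colon\R^d\to(0,\infty)$. The letter $C$ denotes a finite constant that may change from line to line. It never depends on $n$ or on the points $x,u,v$.

\subsection{Wasserstein distance}

For probability measures $\nu,\nu'$ on $\R^d$ with finite $p$-th moments, let
\[
W^p(\nu,\nu'):=\Big(\inf_\gamma\int\|x-y\|^p\,\gamma(\dd x,\dd y)\Big)^{1/p},
\]
where $\gamma$ runs through the couplings of $\nu$ and $\nu'$. This is a metric \cite[Chapter~6]{Villani}. We need two textbook bounds. First, if $P$ is a measurable map with bounded range, then the law of $(X,P(X))$ for $X\sim\nu$ couples $\nu$ with its image $P_*\nu$. Hence
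\begin{equation}\label{eq:map}
W^p(\nu,P_*\nu)\leq\Big(\int\|x-P(x)\|^p\,\nu(\dd x)\Big)^{1/p}.
\end{equation}
Second, if $\nu$ and $\nu'$ live on a compact set $R$ and both dominate a non-negative measure $\sigma$ of mass $1-\Delta$, then
\begin{equation}\label{eq:common}
W^p(\nu,\nu')\leq\diam(R)\,\Delta^{1/p}.
\end{equation}
Indeed, a coupling is obtained by placing $\sigma$ on the diagonal and, if $\Delta>0$, adding $\Delta^{-1}(\nu-\sigma)\otimes(\nu'-\sigma)$.

\subsection{Manifold framework}\label{sec:manifold}

Let $R$ be the union of pairwise disjoint, compact, connected, smooth embedded submanifolds $M_1,\dots,M_m$ of $\R^d$ without boundary. Single points are allowed. Let $\M$ be the finite measure on $R$ that agrees on each $M_i$ with the volume measure of the induced metric, which for a point is the Dirac measure. For $u\in M_i$ put $k(u):=\dim M_i$. We denote the normal space of $M_i$ at $u$ by $T_u^\perp$ and its $(d-k(u))$-dimensional Lebesgue measure by $\dd v$.

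Call $\varepsilon>0$ \emph{admissible} if $(u,v)\mapsto u+v$ is a diffeomorphism from
\[
E(\varepsilon):=\{(u,v):u\in R,\ v\in T_u^\perp,\ \|v\|<\varepsilon\}\quad\text{onto}\quad N(\varepsilon):=\{x\in\R^d:\dist(x,R)<\varepsilon\}.
\]
By the tubular neighbourhood theorem \cite[Theorem~11.1]{MS}, all sufficiently small $\varepsilon$ are admissible. For admissible $\varepsilon$ and measurable $F\geq0$, the change of variables $x=u+v$ reads
\begin{equation}\label{eq:tube}
\int_{N(\varepsilon)}F\,\dd\lambda_d=\int_R\int_{T_u^\perp}\mathbf{1}_{\{\|v\|<\varepsilon\}}F(u+v)\,h(u,v)\,\dd v\,\M(\dd u),
\end{equation}
see \cite{Weyl}. The Jacobian $h$ is a smooth function on the whole normal bundle, is positive on $E(\varepsilon)$, and satisfies $h(u,0)=1$. We use nothing else about it.

For $u\in R$ and $v\in T_u^\perp$ set
\begin{equation}\label{eq:zeta}
f_n(u,v):=\mathbf{1}_{\{\|v\|<\varepsilon\}}\,e^{-n\ell(u+v)}\pi_0(u+v)h(u,v),\qquad\zeta_n(u):=\int_{T_u^\perp}f_n(u,v)\,\dd v.
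\end{equation}
By \eqref{eq:tube}, for every Borel set $B\subseteq R$,
\begin{equation}\label{eq:slices}
\mu_n\big(\{u+v:(u,v)\in E(\varepsilon),\ u\in B\}\big)=\frac1{Z_n}\int_B\zeta_n\,\dd\M.
\end{equation}

\section{Wasserstein estimates}\label{sec:estimates}

\subsection{Main results and assumptions}

\begin{ass}\label{ass:main}
The function $\ell$ has the following properties.
\begin{itemize}
\item[(M)] \emph{Manifold condition:} The set $R:=\{x\in\R^d:\ell(x)=0\}$ is non-empty and of the form described in Section~\ref{sec:manifold}.
\item[(I)] \emph{Integrability condition:} $\int_{\R^d}\|x-y_0\|^pe^{-\ell(x)}\mu_0(\dd x)<\infty$ for some $y_0\in R$.
\item[(T)] \emph{Tail condition:} $\inf\{\ell(x):\dist(x,R)\geq\delta\}>0$ for every $\delta>0$.
\item[(S)] \emph{Smoothness condition:} $\ell$ is of class $C^3$ on an open set containing $R$.
\item[(P)] \emph{Positive definiteness condition:} For every $u\in R$, the restriction $H(u)$ of the quadratic form $\nabla^2\ell(u)$ to $T_u^\perp$ is positive definite.
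\end{itemize}
\end{ass}

Since $\mu_0$ is finite on bounded sets, (I) ensures that $0<Z_n<\infty$ and that $\mu_n$ has a finite $p$-th moment. To describe the limit measure, let $k:=\max_{u\in R}k(u)$ and $R':=\{u\in R:k(u)=k\}$. For $u\in R$ define
\begin{equation}\label{eq:phi}
w(u):=\frac{(2\pi)^{(d-k(u))/2}\,\pi_0(u)}{\sqrt{\det H(u)}},\qquad A:=\int_{R'}w\,\dd\M,\qquad\phi(u):=\frac{w(u)}{A}\mathbf{1}_{R'}(u),
\end{equation}
where the determinant is taken in an orthonormal basis of $T_u^\perp$. The function $w$ is continuous and positive on the compact set $R$. Hence $\mu:=\phi\,\M$ is a probability measure.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:main} there is a constant $K\in(0,\infty)$ with
\[
W^p(\mu_n,\mu)\leq Kn^{-1/(2p)},\qquad\forall n\in\N.
\]
\end{theorem}

\begin{theorem}\label{thm:CB}
In addition to Assumption~\ref{ass:main}, suppose that for some admissible $\varepsilon$
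\begin{equation}\label{eq:CB}\tag{CB}
Z_n^{-1}\zeta_n(u)\leq\phi(u),\qquad\forall u\in R,\ n\in\N.
\end{equation}
Then there is a constant $K\in(0,\infty)$ with
\[
W^p(\mu_n,\mu)\leq Kn^{-1/2},\qquad\forall n\in\N.
\]
\end{theorem}

The proofs are given in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\begin{rem}
These statements contain Theorems~3.6 and~3.8 of \cite{HRS}, in the numbering of the arXiv version. There $p$ is an integer, $\pi_0$ is smooth, and $\ell$ is of class $C^{2p+2}$ near $R$. Moreover, each $M_i$ is orientable and carries a global orthonormal normal frame $v_i^{(j)}$, which gives coordinates $S_i(t,u)=u+\sum_jt_jv_i^{(j)}(u)$. The map $t\mapsto S_i(t,u)-u$ is a linear isometry onto $T_u^\perp$. So the Hessian of $t\mapsto\ell(S_i(t,u))$ at $0$ is the matrix of $H(u)$, and the function $\zeta_i^{(n)}$ of \cite{HRS} is the restriction of $\zeta_n$ to $M_i$. As the powers of $2\pi$ cancel in $\phi$, the limit measure and condition \eqref{eq:CB} are those of \cite{HRS}. Our proof needs neither the orientation nor the frames.
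\end{rem}

\subsection{An illustrative scenario}

The exponent in Theorem~\ref{thm:CB} is attained by $\mu_n=\mathcal N(0,1/n)$, as noted in \cite{HRS}. That the exponent in Theorem~\ref{thm:general} has to depend on $p$ is supported there by numerical experiments. The estimates below give a proof.

\begin{example}\emph{(Sharpness of the exponent $1/(2p)$.)}
Let Assumption~\ref{ass:main} hold and suppose that $\dim M_j=k-1$ for some $j$. Take $\varepsilon$ as in Lemma~\ref{lem:gauss} and so small that $\dist(M_j,R')\geq2\varepsilon$. Put $N_j:=\{u+v:(u,v)\in E(\varepsilon),\ u\in M_j\}$. By \eqref{eq:slices}, and by \eqref{eq:fibre} and \eqref{eq:Z} below,
\[
\sqrt n\,\mu_n(N_j)=\frac{\int_{M_j}n^{(d-k+1)/2}\zeta_n\,\dd\M}{n^{(d-k)/2}Z_n}\longrightarrow\frac1A\int_{M_j}w\,\dd\M>0.
\]
Since $\mu$ lives on $R'$, every coupling moves the mass in $N_j$ by at least $\varepsilon$. Hence, for some $K'>0$ and all $n$,
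\[
W^p(\mu_n,\mu)\geq\varepsilon\,\mu_n(N_j)^{1/p}\geq K'n^{-1/(2p)}.
\]
An instance is $\ell(x)=\|x\|^2(\|x\|^2-1)^2$ on $\R^2$ with $\mu_0=\lambda_2$, where $R$ consists of the unit circle and the origin.
\end{example}

\subsection{Comments on related results}

The closest work is \cite{HRS}, which contains the only earlier proof of the general statements that we know. We keep two of its ideas: mass is moved along the normal spaces, and the remaining error on the compact set $R$ is controlled through total variation. The decomposition into normal slices goes back to Hwang \cite{Hwang}, and \eqref{eq:common} is the usual maximal coupling bound, compare \cite[Theorem~6.15]{Villani}.

The simplification lies in two places. On the analytic side, \cite{HRS} bounds the $p$-th moment on a slice by invoking the parametrized Laplace expansion of Korshunov, Piterbarg and Hashorva \cite{KPH} to an order proportional to $p$. It then checks that the lower coefficients vanish, and reduces odd $p$ to even $p$. Here that bound follows from the inequality $\ell(u+v)\geq c\|v\|^2$ and scaling. The expansion also yields the slice masses with relative error $O(n^{-1})$. We obtain only $O(n^{-1/2})$, from Taylor's formula, but neither theorem needs more.

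On the transport side, \cite{HRS} assembles one coupling for each theorem from a tubular and a non-tubular part, and compares a renormalized intermediate measure with $\mu$ in a further lemma. Here the projection is extended to a map on all of $\R^d$. No marginals have to be verified, and both theorems are read off from the single inequality \eqref{eq:master}.

For $p=1$, rates were proved by Bras and Pag\`es \cite{BP} for finitely many minima, and by De Bortoli and Desolneux \cite{DBD} for norm-like potentials by means of the coarea formula. Masiha, Shen, Kiyavash and He \cite{MSKH} obtain the rate $1/2$ in $W^1$ for one connected manifold, following the coupling of \cite{HRS}. They also give a version that is uniform in a parameter, under assumptions that include a Lipschitz bound on the Hessian.

Finally, comparing $e^{-n\ell}$ with a Gaussian through the third-order Taylor remainder is a classical device at an isolated minimum, see for instance \cite{HK,Lap,SSW}. We claim no novelty for it. Our point is that this comparison, applied on each normal space, is all the analysis that the theorems of \cite{HRS} require.

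\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

Put $a_n:=n^{(d-k)/2}$. For admissible $\varepsilon$ let $D:=\R^d\setminus N(\varepsilon)$ and, with $y_0$ from (I), define the measurable map $P\colon\R^d\to R$ by
\[
P(u+v):=u\quad\text{for }(u,v)\in E(\varepsilon),\qquad P(x):=y_0\quad\text{for }x\in D.
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
Let Assumption~\ref{ass:main} hold and let $\varepsilon$ be sufficiently small. Then, for all $n\in\N$ and $u\in R$,
\begin{align}
\big|n^{(d-k(u))/2}\zeta_n(u)-w(u)\big|&\leq Cn^{-1/2},\label{eq:fibre}\\
a_n\int_{\R^d}\|x-P(x)\|^pe^{-n\ell(x)}\mu_0(\dd x)&\leq Cn^{-p/2}.\label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\varepsilon$ as in the lemma.

\emph{1. Normalizing constant:} On $R'$ we have $w=A\phi$, so \eqref{eq:fibre} says that
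\begin{equation}\label{eq:density}
|a_n\zeta_n-A\phi|\leq Cn^{-1/2}.
\end{equation}
This also holds on $R\setminus R'$. There $\phi=0$ and $k(u)\leq k-1$, so $a_n\zeta_n(u)\leq Cn^{(k(u)-k)/2}\leq Cn^{-1/2}$ by \eqref{eq:fibre}. On $D$ we have $\|x-P(x)\|\geq\varepsilon$, so \eqref{eq:moment} gives
\begin{equation}\label{eq:tail}
a_nZ_n\,\mu_n(D)\leq Cn^{-p/2}.
\end{equation}
By \eqref{eq:slices}, $Z_n=\int_R\zeta_n\,\dd\M+Z_n\mu_n(D)$. Integrating \eqref{eq:density} over $R$ and using \eqref{eq:tail}, we get
\begin{equation}\label{eq:Z}
|a_nZ_n-A|\leq Cn^{-1/2}.
\end{equation}
Thus $(a_nZ_n)_{n\in\N}$ is a positive sequence with a positive limit, and $(a_nZ_n)^{-1}\leq C$ for all $n$.

\emph{2. Transport inequality:} By \eqref{eq:slices} we have $P_*\mu_n\geq Z_n^{-1}\zeta_n\,\M$. Hence both $P_*\mu_n$ and $\mu$ dominate the measure $\min\{\phi,Z_n^{-1}\zeta_n\}\,\M$. Its mass is $1-\Delta_n$, where
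\[
\Delta_n:=\int_R\max\{\phi-Z_n^{-1}\zeta_n,\,0\}\,\dd\M.
\]
Bound $W^p(\mu_n,P_*\mu_n)$ by \eqref{eq:map}, \eqref{eq:moment} and $(a_nZ_n)^{-1}\leq C$, and bound $W^p(P_*\mu_n,\mu)$ by \eqref{eq:common}. The triangle inequality yields
\begin{equation}\label{eq:master}
W^p(\mu_n,\mu)\leq Cn^{-1/2}+\diam(R)\,\Delta_n^{1/p}.
\end{equation}

\emph{3. Missing mass:} By \eqref{eq:density} and \eqref{eq:Z},
\[
|\phi-Z_n^{-1}\zeta_n|\leq\frac{|a_nZ_n-A|\,\phi+|A\phi-a_n\zeta_n|}{a_nZ_n}\leq Cn^{-1/2}\qquad\text{on }R.
\]
Therefore $\Delta_n\leq Cn^{-1/2}$, and \eqref{eq:master} proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CB}}\label{sec:proof2}

\begin{proof}[Proof of Theorem~\ref{thm:CB}]
Decreasing $\varepsilon$ decreases $\zeta_n$ and changes neither $Z_n$ nor $\phi$. So \eqref{eq:CB} remains valid for an $\varepsilon$ as in Lemma~\ref{lem:gauss}. By \eqref{eq:CB}, \eqref{eq:slices}, \eqref{eq:tail} and $(a_nZ_n)^{-1}\leq C$,
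\[
\Delta_n=\int_R(\phi-Z_n^{-1}\zeta_n)\,\dd\M=1-\mu_n(N(\varepsilon))=\mu_n(D)\leq Cn^{-p/2}.
\]
Insert this into \eqref{eq:master}.
\end{proof}

\appendix
\section{Gaussian comparison: Proof of Lemma~\ref{lem:gauss}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For $u\in R$ and $v\in T_u^\perp$ let $q_u(v):=\frac12v^\top\nabla^2\ell(u)v$. By (P) and compactness of the unit normal bundle, there is $c>0$ with $q_u(v)\geq2c\|v\|^2$ for all such $u,v$. Choose an admissible $\varepsilon$ for which the closure of $N(\varepsilon)$ lies in the open set from (S). Each $u\in R$ minimizes $\ell$, so $\ell(u)=0$ and $\nabla\ell(u)=0$; also $h(u,0)=1$. Taylor's formula thus gives, uniformly on $E(\varepsilon)$,
\begin{equation}\label{eq:taylor}
|\ell(u+v)-q_u(v)|\leq C\|v\|^3,\qquad|\pi_0(u+v)h(u,v)-\pi_0(u)|\leq C\|v\|.
\end{equation}
After decreasing $\varepsilon$, we therefore have $\ell(u+v)\geq c\|v\|^2$ on $E(\varepsilon)$.

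We claim that for all $n\in\N$, $u\in R$ and $v\in T_u^\perp$,
\begin{align}
f_n(u,v)&\leq Ce^{-cn\|v\|^2},\label{eq:dom}\\
\big|f_n(u,v)-\pi_0(u)e^{-nq_u(v)}\big|&\leq C\big(\|v\|+n\|v\|^3\big)e^{-cn\|v\|^2}.\label{eq:compare}
\end{align}
The first bound is immediate from \eqref{eq:zeta}. For $\|v\|<\varepsilon$, the second follows from \eqref{eq:taylor} and the inequality $|e^{-s}-e^{-t}|\leq|s-t|\,e^{-\min\{s,t\}}$. For $\|v\|\geq\varepsilon$, it holds because $f_n(u,v)=0$ and $1\leq\|v\|/\varepsilon$.

It remains to integrate. The substitution $v\mapsto v/\sqrt n$ shows that, for each fixed $j\geq0$,
\begin{equation}\label{eq:scaling}
\int_{T_u^\perp}\|v\|^je^{-cn\|v\|^2}\,\dd v\leq Cn^{-(d-k(u)+j)/2}.
\end{equation}
The Gaussian $\pi_0(u)e^{-nq_u(v)}$ has integral $n^{-(d-k(u))/2}w(u)$ over $T_u^\perp$. Integrating \eqref{eq:compare} and using \eqref{eq:scaling} with $j=1$ and $j=3$ gives \eqref{eq:fibre}.

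For \eqref{eq:moment}, let $b:=\inf_D\ell$, which is positive by (T). By \eqref{eq:tube},
\begin{align*}
\int_{\R^d}\|x-P(x)\|^pe^{-n\ell(x)}\mu_0(\dd x)
&\leq\int_R\int_{T_u^\perp}\|v\|^pf_n(u,v)\,\dd v\,\M(\dd u)\\
&\qquad+e^{-(n-1)b}\int_D\|x-y_0\|^pe^{-\ell(x)}\mu_0(\dd x).
\end{align*}
The first term is at most $Cn^{-(d-k+p)/2}$, by \eqref{eq:dom}, \eqref{eq:scaling} with $j=p$, and $k(u)\leq k$. The second term is exponentially small by (I), so it obeys the same bound. Multiplying by $a_n$ gives \eqref{eq:moment}.
\end{proof}

\end{document}
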